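\documentclass[conference,onecolumn,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Gsn}{\mathsf{Gsn}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\stepa}[1]{\overset{\rm (a)}{#1}}
\newcommand{\stepb}[1]{\overset{\rm (b)}{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\title{Comparing Poisson and Gaussian channels\\ via a second-moment identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teh and Polyanskiy proved that two input laws on a bounded interval whose Poisson outputs are within $\epsilon$ in total variation have Gaussian outputs within $\epsilon^{1/2+o(1)}$. We give a short elementary proof of their theorem, including its explicit $o(1)$ term. It rests on one identity: a weighted squared $L_2$ distance between the Gaussian outputs \emph{equals} a weighted sum of squared differences between the Poisson outputs. We also shorten the proof of their reverse comparison and show that the exponent $1/2$ is optimal. As an application, the identity recovers the nearly parametric rate of Lim and Han for Poisson mixtures in Gaussian optimal transport distance.
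\end{abstract}

\section{Introduction}

Let $a,\sigma,\gamma>0$. An input $x\in[0,a]$ can be sent through the Gaussian channel $\Gsn_\sigma$, whose output has law $\mathcal N(x,\sigma^2)$, or through the Poisson channel $\Poi_\gamma$, whose output has law $\mathrm{Poi}(\gamma x)$. A random input with law $\pi$ produces the mixtures $\Gsn_\sigma\circ\pi$ and $\Poi_\gamma\circ\pi$. If two input laws are hard to tell apart through one channel, how hard is it through the other? Teh and Polyanskiy~\cite{TP} showed that total variation $\epsilon$ on the Poisson side forces at most $\epsilon^{1/2+o(1)}$ on the Gaussian side. In reverse, they obtained $\epsilon^{1+o(1)}$.

Their proof of the first bound, the only one we know of, goes through the complex plane. It bounds a Laplace transform on a disk and carries the bound to the imaginary axis by Hadamard's three-circle theorem. It then estimates a Plancherel integral and converts $L_2$ distance to total variation by truncation. Here we replace all of these steps by one Gaussian integral and the Cauchy--Schwarz inequality, after which it only remains to cut a series in two.

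The question arose from estimation in the \emph{Gaussian optimal transport} (GOT) distance~\cite{GGNP},
\[
W_1^{(\sigma)}(\pi_1,\pi_2)\triangleq W_1(\Gsn_\sigma\circ\pi_1,\Gsn_\sigma\circ\pi_2),
\]
where $W_1$ is the Wasserstein distance. For estimating $\pi$ from $n$ samples of a Poisson mixture, Han, Miao and Shen~\cite{HMS} obtained the rate $n^{-1/10+o(1)}$. This was improved to $n^{-1/4+o(1)}$ in~\cite{TP}, and to $n^{-1/2+o(1)}$ by Lim and Han~\cite{LH}. The last of these is the closest in spirit to our argument. It approximates smoothed Lipschitz functions by combinations of $e^{-x}x^k$, with $k$ up to order $\log n/\log\log n$. We cut our series at the same order, but no function has to be approximated.

The tools we use are standard. The Gaussian integral is the one behind the second-moment method of Ingster and Suslina~\cite{IS}. Expanding it in powers bounds the $\chi^2$-divergence of Gaussian mixtures by differences of moments, as in Cai and Low~\cite{CL} and Wu and Yang~\cite[Lemma~9]{WY}. Our observation concerns the choice of the reference Gaussian: \emph{when it is centered at $\gamma\sigma^2$, the moments in this expansion turn into Poisson probabilities}. For the reverse comparison we use Stefanski's device~\cite{Stef} of cancelling Gaussian noise with imaginary noise, followed by a truncation as in~\cite{TP}.

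\textbf{Notation.} Logarithms are natural, and $o(1)$ terms may depend on $a,\sigma,\gamma$. We write $\varphi$ for the density of $\mathcal N(0,\sigma^2)$, $Z,Z'$ for independent standard normal variables, and $y_-=\max(-y,0)$.

\section{Main results}

Let $\calP([0,a])$ be the set of probability laws on $[0,a]$. Our conventions are $\TV(P,Q)=\frac12\int|dP-dQ|$ and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Put
\[
b\triangleq\gamma\sigma,\qquad \rho\triangleq\frac{a}{\gamma\sigma^2},\qquad u_k\triangleq\frac{(a\gamma)^k}{k!}.
\]
For $0<\epsilon<1$, let $\ell_\epsilon\triangleq\log\frac1\epsilon$ and let $m_\epsilon$ be the least integer $m\ge0$ with $u_m\le\epsilon$. Since $u_0=1$, we have $m_\epsilon\ge1$.

\subsection{Comparison of Poisson and Gaussian channels}

\begin{theorem}\label{thm:pg}
For all $\pi_1,\pi_2\in\calP([0,a])$ and $0<\epsilon<1$,
\[
\TV(\Poi_\gamma\circ\pi_1,\Poi_\gamma\circ\pi_2)\le\epsilon
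\implies
\TV(\Gsn_\sigma\circ\pi_1,\Gsn_\sigma\circ\pi_2)\le c\,\sqrt\epsilon\,\rho^{m_\epsilon/2},
\]
where $c^2=e^{b^2}\bigl(e^{b^2}/\rho+e^{a^2/\sigma^2}/4\bigr)$. As $\epsilon\to0$, we have $m_\epsilon=(1+o(1))\ell_\epsilon/\log\ell_\epsilon$, and hence
\begin{equation}\label{eq:t}
\rho^{m_\epsilon/2}=\exp\left\{\left(\frac{\log a-\log\sigma^2-\log\gamma}{2}+o(1)\right)\frac{\ell_\epsilon}{\log\ell_\epsilon}\right\}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1]{TP}, whose bound is $\sqrt\epsilon$ times \eqref{eq:t} times a constant and a further factor $\ell_\epsilon^{3/4}/\sqrt{\log\ell_\epsilon}\ge1$. The next statement contains \cite[Theorem~2]{TP}, which has $3\gamma\sigma$ in place of $2\gamma\sigma$.

\begin{theorem}\label{thm:gp}
For all $\pi_1,\pi_2\in\calP([0,a])$ and $0<\epsilon<1$,
\[
\TV(\Gsn_\sigma\circ\pi_1,\Gsn_\sigma\circ\pi_2)\le\epsilon
\implies
\TV(\Poi_\gamma\circ\pi_1,\Poi_\gamma\circ\pi_2)\le c'\epsilon\, e^{2\gamma\sigma\sqrt{2\ell_\epsilon}},
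\]
where $c'=e^{b^2/2}(2+e^{2b^2})$.
\end{theorem}

\begin{remark}\label{rem:sharp}
Lim and Han~\cite{LH} suggested that \cite[Theorem~1]{TP} might be loose. Its exponent, however, is optimal. Let $\pi_1$ and $\pi_2$ be the laws of $aB/r$, where $B\sim\mathrm{Bin}(r,\frac12)$ is conditioned to be even and odd respectively. In the Appendix we check that, with $\epsilon=(a\gamma/r)^r$ and $r\to\infty$, the Poisson outputs are within $\epsilon$, while the Gaussian outputs are at distance at least
\begin{equation}\label{eq:lower}
\sqrt\epsilon\,\exp\left\{\left(\frac12\log\frac{\rho}{4e}+o(1)\right)\frac{\ell_\epsilon}{\log\ell_\epsilon}\right\}.
\end{equation}
\end{remark}

\subsection{Application to Gaussian optimal transport}

Take $\gamma=1$ and write $\Poi=\Poi_1$. Suppose that an estimator $\hat\pi$, computed from $n\ge3$ iid samples of $\Poi\circ\pi$, takes values in $\calP([0,a])$ and satisfies
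\begin{equation}\label{eq:hel}
\sup_{\pi\in\calP([0,a])}\EE\bigl[H^2(\Poi\circ\pi,\Poi\circ\hat\pi)\bigr]\le C_0\frac{\log n}{n\log\log n}.
\end{equation}
This is the rate established by Jana, Polyanskiy and Wu~\cite{JPW} for nonparametric maximum likelihood and other minimum-distance estimators. It is also the statistical input used in~\cite{TP}.

\begin{corollary}\label{cor:got}
For such an estimator there is $C=C(a,\sigma,C_0)$ with
\[
\sup_{\pi\in\calP([0,a])}\EE\bigl[W_1^{(\sigma)}(\pi,\hat\pi)\bigr]
\le C\sqrt{\frac{\log n}{n\log\log n}}\;\max\Bigl(1,\frac{a}{\sigma^2}\Bigr)^{m_{1/n}/2}=n^{-1/2+o(1)}.
\]
\end{corollary}

The exponent $1/2$ is due to \cite[Theorem~1.1]{LH}. The bound there is within a polylogarithmic factor of $n^{-1/2}$ when $\sigma^2\ge4a$, and here $\sigma^2\ge a$ suffices. The proof, given in the Appendix, applies our identity to the Hellinger distance directly.

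\section{Elementary preliminaries}

Fix $\pi_1,\pi_2\in\calP([0,a])$, and let $\nu=\pi_1-\pi_2$ and $p_k(\lambda)=e^{-\lambda}\lambda^k/k!$. The differences of the output densities and of the output probabilities are
\[
g(y)\triangleq\int\varphi(y-x)\,\nu(dx),\qquad \Delta_k\triangleq\int p_k(\gamma x)\,\nu(dx).
\]
Thus the two total variation distances are $\frac12\int|g|$ and $\frac12\sum_k|\Delta_k|$. Since $0\le p_k(\gamma x)\le u_k$ on $[0,a]$, both Poisson mixtures give $k$ a probability in $[0,u_k]$. In particular,
\begin{equation}\label{eq:env}
|\Delta_k|\le u_k.
\end{equation}

We need two more facts. First, $(k+j)!\ge k!\,j!$ gives
\begin{equation}\label{eq:exp}
\sum_{j\ge k}\frac{t^j}{j!}\le e^t\,\frac{t^k}{k!}\qquad(t>0,\ k\ge0).
\end{equation}
Second, for all real $x,x',\mu$,
\begin{equation}\label{eq:gauss}
\int\frac{\varphi(y-x)\,\varphi(y-x')}{\varphi(y-\mu)}\,dy=e^{(x-\mu)(x'-\mu)/\sigma^2}.
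\end{equation}
Indeed, with $\alpha=(x-\mu)/\sigma$ and $\alpha'=(x'-\mu)/\sigma$, the left side is $\EE\bigl[e^{\alpha Z-\alpha^2/2}\,e^{\alpha'Z-\alpha'^2/2}\bigr]=e^{\alpha\alpha'}$.

\section{Proof of Theorem~\ref{thm:pg}}

The two channels are linked by the following identity.

\begin{lemma}\label{lem:id}
With $w_k\triangleq k!/b^{2k}=\rho^k/u_k$,
\begin{equation}\label{eq:id}
D^2\triangleq\int\frac{g(y)^2}{\varphi(y-\gamma\sigma^2)}\,dy=e^{b^2}\sum_{k\ge0}w_k\Delta_k^2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $\mu=\gamma\sigma^2$, the right side of \eqref{eq:gauss} is
\[
e^{b^2}e^{-\gamma x}e^{-\gamma x'}e^{xx'/\sigma^2}=e^{b^2}\sum_{k\ge0}w_k\,p_k(\gamma x)\,p_k(\gamma x').
\]
Integrate against $\nu(dx)\,\nu(dx')$. Fubini's theorem applies because all terms are nonnegative and their sum is bounded on $[0,a]^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pg}]
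Write $m=m_\epsilon$, so that $u_m\le\epsilon<u_{m-1}$. We cut the series \eqref{eq:id} at $m$.

For $k<m$, inequality \eqref{eq:exp} with $t=b^2$ gives $1/w_{m-1}\le e^{b^2}/w_k$. Also $w_{m-1}=\rho^{m-1}/u_{m-1}\le\rho^{m-1}/\epsilon$, and $\sum_k\Delta_k^2\le(\sum_k|\Delta_k|)^2\le4\epsilon^2$ by hypothesis. Hence
\begin{equation}\label{eq:head}
\sum_{k<m}w_k\Delta_k^2\le e^{b^2}w_{m-1}\cdot4\epsilon^2\le4e^{b^2}\epsilon\,\rho^{m-1}.
\end{equation}
For the remaining terms,
\begin{equation}\label{eq:tail}
\sum_{k\ge m}w_k\Delta_k^2\stepa\le\sum_{k\ge m}\rho^ku_k\stepb\le e^{a^2/\sigma^2}\rho^mu_m\le e^{a^2/\sigma^2}\epsilon\,\rho^m,
\end{equation}
where (a) is \eqref{eq:env}, and (b) is \eqref{eq:exp} with $t=\rho a\gamma=a^2/\sigma^2$. Since $\varphi(\cdot-\gamma\sigma^2)$ is a probability density, Cauchy--Schwarz gives $\int|g|\le D$. By \eqref{eq:id}--\eqref{eq:tail},
\[
\TV(\Gsn_\sigma\circ\pi_1,\Gsn_\sigma\circ\pi_2)^2\le D^2/4\le c^2\epsilon\,\rho^m .
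\]

Finally, $m\to\infty$ as $\epsilon\to0$, and $\log\frac1{u_{m-1}}<\ell_\epsilon\le\log\frac1{u_m}$. Both ends are $(1+o(1))\,m\log m$, because $\log m!\sim m\log m$. Therefore $\log\ell_\epsilon\sim\log m$ and $m\sim\ell_\epsilon/\log\ell_\epsilon$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:gp}}

This time we express the Poisson probabilities through the Gaussian output.

\begin{lemma}\label{lem:rev}
We have $\displaystyle\sum_{k\ge0}|\Delta_k|\le2e^{b^2/2}\int|g(y)|\,e^{2\gamma y_-}\,dy$.
\end{lemma}

\begin{IEEEproof}
Each $p_k$ is entire, and for complex $\lambda$,
\begin{equation}\label{eq:abs}
\sum_{k\ge0}|p_k(\lambda)|=e^{|\lambda|-\operatorname{Re}\lambda}\le e^{2(\operatorname{Re}\lambda)_-+|\operatorname{Im}\lambda|}.
\end{equation}
This bound makes all the expectations below absolutely convergent. Given its modulus, $Z+iZ'$ is uniform on a circle, so the mean value property gives
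\[
p_k(\gamma x)=\EE\bigl[p_k(\gamma x+b(Z+iZ'))\bigr]=\int\varphi(y-x)\,\EE\bigl[p_k(\gamma y+ibZ')\bigr]\,dy .
\]
Integrating against $\nu$ yields $\Delta_k=\int g(y)\,\EE[p_k(\gamma y+ibZ')]\,dy$. Now take absolute values, sum over $k$ by \eqref{eq:abs}, and use $\EE[e^{b|Z'|}]\le2e^{b^2/2}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gp}]
Let $L=\sqrt{2\ell_\epsilon}$. In the integral of Lemma~\ref{lem:rev}, the range $y\ge-\sigma L$ contributes at most $e^{2bL}\int|g|\le2\epsilon e^{2bL}$. For $y\le0$ both output densities lie in $[0,\varphi(y)]$, so $|g(y)|\le\varphi(y)$. Substituting $y=-\sigma(L+v)$, the range $y<-\sigma L$ contributes at most
\[
\frac1{\sqrt{2\pi}}\int_0^\infty e^{-(L+v)^2/2+2b(L+v)}\,dv\le e^{-L^2/2+2bL}\,\EE[e^{2bZ}]=\epsilon\,e^{2bL}e^{2b^2}.
\]
Adding the two contributions gives $\frac12\sum_k|\Delta_k|\le c'\epsilon\,e^{2bL}$.
\end{IEEEproof}

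\appendices
\section{Proofs of auxiliary results}

Theorems~\ref{thm:pg} and~\ref{thm:gp} do not depend on this appendix.

\begin{IEEEproof}[Proof of Corollary~\ref{cor:got}]
Take $\pi_1=\pi$, $\pi_2=\hat\pi$ and $\mu=\gamma\sigma^2$. By Kantorovich duality, $W_1^{(\sigma)}(\pi,\hat\pi)$ is the supremum of $\int fg$ over $1$-Lipschitz functions $f$. Since $\int g=0$, we may assume $f(\mu)=0$. Cauchy--Schwarz then gives
\[
W_1^{(\sigma)}(\pi,\hat\pi)\le\int|y-\mu|\,|g(y)|\,dy\le\sigma D .
\]
Let $P_k,Q_k\in[0,u_k]$ be the probabilities of the two Poisson mixtures. Then
\[
\Delta_k^2=(\sqrt{P_k}+\sqrt{Q_k})^2(\sqrt{P_k}-\sqrt{Q_k})^2\le4u_k(\sqrt{P_k}-\sqrt{Q_k})^2 .
\]
Put $m=m_{1/n}$. In \eqref{eq:id}, use this bound for $k<m$. For $k\ge m$, use \eqref{eq:tail} with $\epsilon=1/n$, which needs no assumption on total variation. We obtain
\[
D^2\le e^{b^2}\max(1,\rho)^m\Bigl(4H^2(\Poi\circ\pi,\Poi\circ\hat\pi)+e^{a^2/\sigma^2}/n\Bigr).
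\]
The claim follows from $\EE[D]\le\sqrt{\EE[D^2]}$, \eqref{eq:hel} and $m_{1/n}\sim\log n/\log\log n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Remark~\ref{rem:sharp}]
The pair is a standard one with matching moments. With $h=a/r$, it satisfies $\nu=2^{1-r}(\delta_0-\delta_h)^{*r}$. The Poisson channel preserves convolutions, so $(\Delta_k)$ is the signed measure $2^{1-r}(\delta_0-\mathrm{Poi}(\gamma h))^{*r}$. The $\ell_1$ norm is submultiplicative under convolution, whence
\[
\frac12\sum_k|\Delta_k|\le2^{-r}\bigl(2(1-e^{-\gamma h})\bigr)^r\le(\gamma h)^r=\epsilon .
\]
On the Gaussian side, for every real $t$,
\[
\frac12\int|g|\ge\frac12\left|\int e^{ity}g(y)\,dy\right|=e^{-\sigma^2t^2/2}\,|\sin(th/2)|^r .
\]
Choose $t=\sqrt r/\sigma$ and let $v=th/2=a/(2\sigma\sqrt r)$. As $r\to\infty$, we have $(\sin v/v)^r\to e^{-a^2/(24\sigma^2)}$. For large $r$, the lower bound is therefore at least a positive constant times
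\[
e^{-r/2}v^r=\sqrt\epsilon\,\Bigl(\frac{\rho}{4e}\Bigr)^{r/2}.
\]
Finally, $\ell_\epsilon=r\log\frac r{a\gamma}$ gives $r\sim\ell_\epsilon/\log\ell_\epsilon$, and \eqref{eq:lower} follows.
\end{IEEEproof}

\end{document}
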